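\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\NG}{\mathcal{N}\Gamma}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\interior}{int}

\begin{document}

\title{Approximating $L^2$-signatures by means of a single matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(X,Y)$ be a Poincar\'e pair of dimension $4n$ with a $\Gamma$-covering
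$(\ol X,\ol Y)$. A descending chain of finite index normal subgroups
$\Gamma_k\subset\Gamma$ with trivial intersection determines finite coverings
$(X_k,Y_k)$. We give a short, self-contained proof of the theorem of L\"uck and
Schick that
\[
 \frac{\sign(X_k,Y_k)}{[\Gamma:\Gamma_k]}\longrightarrow\sign^{(2)}(\ol X,\ol Y).
\]
A dimension count shows that one selfadjoint matrix over $\Z\Gamma$, of the kind
introduced by Ranicki and Sullivan, computes all these signatures. The binomial
series and the integrality of this matrix then give the convergence.

The same matrix yields their theorem on amenable exhaustions, without heat
kernels, $\eta$-invariants or index theorems.
\end{abstract}

\noindent
Key words: $L^2$-signature, bordered matrix, tower of finite coverings, regular
exhaustion.\\
2020 mathematics subject classification: 57P10, 57N65, 46L10.

\setcounter{section}{-1}
\section{Introduction}

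Let $\Gamma$ be a group and $p\colon\ol X\to X$ a normal covering with deck group
$\Gamma$. The preimage of a subspace $Y\subset X$ is written $\ol Y$. Except when
discussing exhaustions, we are also given normal subgroups
$\Gamma_1\supset\Gamma_2\supset\cdots$ of finite index in $\Gamma$ which intersect
trivially, and we put $(X_k,Y_k)=(\ol X/\Gamma_k,\ol Y/\Gamma_k)$.

Our aim is a simple proof of the following result
\cite[Theorem 0.1]{LS}.

\begin{theorem}[L\"uck--Schick]\label{main}
For every Poincar\'e pair $(X,Y)$ of dimension $4n$ the limit below exists, and
\[
 \lim_{k\to\infty}\frac{\sign(X_k,Y_k)}{[\Gamma:\Gamma_k]}
 =\sign^{(2)}(\ol X,\ol Y).
\]
\end{theorem}

The terms have the same meaning as in \cite{LS}. Thus $(X,Y)$ is a finite
$CW$-pair, $X$ is connected, and a class $[X,Y]\in H_{4n}(X,Y;\Q)$ is given whose
cap product induces Poincar\'e duality over $\Q\pi_1(X)$. The cup product defines
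hermitian \emph{intersection forms} on $H^{2n}(X_k,Y_k;\C)$ and on the reduced
$L^2$-cohomology $H^{2n}_{(2)}(\ol X,\ol Y)$. They may be degenerate. In both cases
the \emph{signature} is the dimension of the positive part minus that of the
negative part, where von Neumann dimension is used in the second case.

For closed smooth manifolds the sequence in Theorem \ref{main} is constant and
equal to the $L^2$-signature, by Atiyah's theorem \cite{Atiyah}. For Poincar\'e
complexes the signature need not be multiplicative under finite coverings
\cite{Wall}. The model for Theorem \ref{main} is L\"uck's approximation theorem for
Betti numbers \cite{Lueck94}. For smooth manifolds with boundary there is also a
route through Vaillant's work on $\eta$-invariants, discussed in
\cite[Section 1]{LS}. In full generality the only earlier proof known to us is that
of L\"uck and Schick.

The obstacle they face is that the intersection form is represented by an operator
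$\pr\circ g\circ\pr$, in which the projection $\pr$ onto harmonic cochains does not
come from the group ring. They approximate first $\pr$ and then the spectral
projections of this product by polynomials, and control the errors by trace norm
estimates. This gives two inequalities. To obtain equalities, they apply L\"uck's
theorem to a mapping cone and use the weakly exact $L^2$-homology sequence.

We remove the projection before approximating anything. The signature of a
selfadjoint operator $F$ on the kernel of a selfadjoint operator $D$ is the
signature of the \emph{bordered matrix}
\begin{equation}\label{M}
 M=\begin{pmatrix}F&D\\ D&0\end{pmatrix}.
\end{equation}
In our application $M$ has entries in $\Z\Gamma$, and one explicit polynomial
approximation of the sign function completes the proof. No approximation theorem is
quoted, not even the one for Betti numbers.

Both steps have precursors. Ranicki and Sullivan \cite{RS} expressed the signature
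of a compact triangulated manifold by such a block matrix, with the boundary and
coboundary maps as border. The finite-dimensional inertia formula is also familiar
in optimization \cite{CC}. Lemma \ref{border} proves it in a way that needs neither
closed ranges nor inverses, and so applies to $\ol X$ as well as to $X_k$. The idea
of combining traces of polynomials with the integrality of the product of the
nonzero eigenvalues is L\"uck's \cite{Lueck94}. Lemma \ref{limit} is a signed
version of his argument. See \cite{Kionke} for the usual treatment by spectral
measures, and \cite[Section 3.7]{Lueck02} for a related use of power series. What
we add is the reduction of Theorem \ref{main} to a single matrix, together with
short proofs of the two lemmas.

These lemmas also apply to the second approximation problem in \cite{LS}.

\begin{definition}\label{regular}
Suppose that $X$ is a compact connected oriented Riemannian $4n$-manifold, with or
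without boundary, and that $\Gamma$ is amenable. Consider compact smooth
submanifolds $X_1\subset X_2\subset\cdots$ of codimension zero with union $\ol X$,
and put $Y_k=\partial X_k\setminus\partial\ol X$. They form a \emph{regular
exhaustion} if
\begin{enumerate}
\item $\area(Y_k)=o(\vol(X_k))$;
\item for each $j\ge0$, the $j$-th covariant derivative of the second fundamental
form of $\partial X_k$ has a bound independent of $k$;
\item for some $\rho>0$, every $\partial X_k$ has injectivity radius at least
$\rho$ and a geodesic collar of width $2\rho$ in $X_k$.
\end{enumerate}
\end{definition}

\begin{theorem}[L\"uck--Schick]\label{amenable}
Every regular exhaustion satisfies
\[
 \lim_{k\to\infty}\frac{\sign(X_k,\partial X_k)}{\vol(X_k)}
 =\frac{\sign^{(2)}(\ol X,\partial\ol X)}{\vol(X)}.
\]
\end{theorem}

The proof in \cite{LS} rests on the Atiyah--Patodi--Singer theorem, its
$L^2$-version, and heat kernel estimates for $\eta$-invariants. We use principal
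submatrices of $M$ instead. Their traces are counted as in the work of Dodziuk and
Mathai \cite{DM} on Betti numbers and in the simplicial variant of Theorem
\ref{amenable} given in \cite{LS}.

\medskip
\textbf{Organization of the paper:} Section \ref{sec:res} contains the entire proof
of Theorem \ref{main}. Section \ref{sec:am} is a supplement in which Theorem
\ref{amenable} is deduced from the same two lemmas.

\section{Residual convergence via a bordered matrix}\label{sec:res}

We work with finite-dimensional Hilbert spaces and with finitely generated Hilbert
$\NG$-modules. For the latter, maps are bounded and equivariant, and $\dim$ is the
von Neumann dimension. The trace $\tr_{\NG}$ of an endomorphism $T$ of
$l^2(\Gamma)^m$ is $\sum_i\langle Te_i,e_i\rangle$, where $e_1,\dots,e_m$ are the
standard generators. We need two basic facts \cite[Section 1.1]{Lueck02}: dimension
is additive on orthogonal sums, and $\dim V\le\dim V'$ if there is an injective map
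$V\to V'$.

For a selfadjoint map $T$, let $b_+(T)$, $b_-(T)$ and $b_0(T)$ be the dimensions of
its spectral subspaces for $(0,\infty)$, $(-\infty,0)$ and $\{0\}$. Then
$\sign(T):=b_+(T)-b_-(T)$ is the trace of $\sgn(T)$, where $\sgn(0)=0$. The
\emph{compression} of $T$ to a closed submodule $Z$ is $\pr_Z\circ T|_Z$, with
$\pr_Z$ the orthogonal projection.

A matrix $T$ over $\Q\Gamma$ induces maps $T^{(2)}$ and $T_k$ on passing to
coefficients in $l^2(\Gamma)$ and $\C[\Gamma/\Gamma_k]$. Both assignments respect
sums, products and adjoints.

Let $C_*$ be the cellular $\Q\Gamma$-chain complex of $(\ol X,\ol Y)$. We identify
each $C_j$ with its dual $C^j$ by a cellular basis. Cap product with $[X,Y]$,
followed by passage to relative chains, is a chain map $C^{4n-*}\to C_*$. It is
chain homotopic to its adjoint, by the homotopy commutativity of the cup product
\cite{Ranicki}. Let $g\colon C^{2n}\to C_{2n}$ be its middle component, and let
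$d\colon C^{2n}\to C^{2n+1}$ be the coboundary.

With either kind of coefficients, the intersection form is by definition the
hermitian form induced on (reduced) cohomology by $\langle gx,y\rangle$, for
$x,y\in\ker d$. This expression vanishes if $x$ or $y$ is in the closure of the
coboundaries, because $g$ sends coboundaries to boundaries and cocycles to cycles.
On $\ker d$ it is therefore the orthogonal sum of the intersection form and a zero
form. Choose an integer $q>0$ which clears the denominators of $g$, and put
\begin{equation}\label{FD}
 F=q(g+g^*),\qquad D=d^*d.
\end{equation}
These are selfadjoint matrices over $\Z\Gamma$. With either kind of coefficients,
$\ker D=\ker d$, and $\langle Fx,y\rangle=2q\langle gx,y\rangle$ on this space. So
the compression of $F$ to $\ker D$ has the same $b_+$ and $b_-$ as the intersection
form, and Theorem \ref{main} is a special case of the next statement.

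\begin{theorem}\label{algebraic}
Let $F$ and $D$ be selfadjoint $r\times r$ matrices over $\Z\Gamma$. Let $A_k$ be
the compression of $F_k$ to $\ker D_k$, and $A^{(2)}$ that of $F^{(2)}$ to
$\ker D^{(2)}$. Then
\[
 \lim_{k\to\infty}\frac{\sign(A_k)}{[\Gamma:\Gamma_k]}=\sign(A^{(2)}).
\]
\end{theorem}

The proof takes two lemmas.

\begin{lemma}\label{border}
Let $F$ and $D$ be selfadjoint endomorphisms of a finite-dimensional Hilbert space
or of a finitely generated Hilbert $\NG$-module $V$. Let $A$ be the compression of
$F$ to $Z=\ker D$, and define $M$ on $V\oplus V$ by \eqref{M}. Then
\[
 b_\pm(M)=b_\pm(A)+\dim Z^\perp,\qquad\text{and hence}\qquad \sign(M)=\sign(A).
\]
\end{lemma}

\begin{proof}
Let $Z=Z_+\oplus Z_-\oplus Z_0$ be the spectral decomposition for $A$. For $x\in Z$
and $y\in V$ we have
\[
 \langle M(x,y),(x,y)\rangle=\langle Ax,x\rangle .
\]
Thus the form of $M$ is nonpositive on $(Z_-\oplus Z_0)\oplus V$. The positive
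spectral subspace of $M$ meets this space only in $0$, so it projects injectively
to its orthogonal complement $(Z_+\oplus Z^\perp)\oplus0$. This and the same
argument with the signs exchanged give
\[
 b_+(M)\le\dim Z_++\dim Z^\perp,\qquad b_-(M)\le\dim Z_-+\dim Z^\perp .
\]
If $M(x,y)=0$, then $x\in Z$ and $Fx=-Dy\in Z^\perp$, so $x\in Z_0$. If moreover
$x=0$, then $y\in Z$. Hence $(x,y)\mapsto(x,\pr_Zy)$ is an injection
$\ker M\to Z_0\oplus Z$, and
\[
 b_0(M)\le\dim Z_0+\dim Z .
\]
The left sides of these three inequalities add up to $2\dim V$, and so do the right
sides. All three are therefore equalities.
\end{proof}

\begin{lemma}\label{limit}
Let $T$ be a selfadjoint endomorphism of $l^2(\Gamma)^m$. Let $T_1,T_2,\dots$ be any
symmetric integer matrices with uniformly bounded operator norms, and let $v_k>0$.
If
\[
 \lim_{k\to\infty}\frac{\tr(T_k^j)}{v_k}=\tr_{\NG}(T^j)\qquad\text{for all }j\ge0,
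\]
then $\sign(T_k)/v_k$ converges to $\sign(T)$.
\end{lemma}

\begin{proof}
The coefficients $a_j=\prod_{i=1}^j(1-\frac1{2i})$ of the binomial series
$(1-u)^{-1/2}=\sum_{j\ge0}a_ju^j$ are positive and decreasing. The polynomials
\[
 P_N(x)=x\sum_{j<N}a_j(1-x^2)^j
\]
thus vanish at $0$, are bounded by $1$ in absolute value on $[-1,1]$, and converge
there pointwise to $\sgn$. Put $h_N=1+\frac12+\dots+\frac1N$. For $0<|x|\le1$ and
$u=1-x^2$,
\[
 |\sgn(x)-P_N(x)|=u^N|x|\sum_{j\ge0}a_{N+j}u^j
 \le u^N\le\frac1{h_N}\sum_{j\ge1}\frac{u^j}{j}=\frac{2}{h_N}\ln\frac1{|x|}.
\]
Let $K\ge1$ bound the norms of $T$ and of all $T_k$, and let $m_k$ be the size of
$T_k$. The product of the nonzero eigenvalues $\lambda$ of $T_k$, taken with
multiplicity, is up to sign a coefficient of the characteristic polynomial. It is
therefore a nonzero integer, and $\sum_{\lambda\ne0}\ln|\lambda|\ge0$. Summing our
estimate over $x=\lambda/K$ gives
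\begin{equation}\label{error}
 |\sign(T_k)-\tr P_N(T_k/K)|
 \le\frac2{h_N}\sum_{\lambda\ne0}\ln\frac K{|\lambda|}
 \le\frac{2m_k\ln K}{h_N}.
\end{equation}
The hypothesis, which for $j=0$ says $m_k/v_k\to m$, now implies
\[
 \limsup_{k\to\infty}\left|\frac{\sign(T_k)}{v_k}-\tr_{\NG}P_N(T/K)\right|
 \le\frac{2m\ln K}{h_N}.
\]
As $N\to\infty$ the right side tends to $0$, and $\tr_{\NG}P_N(T/K)$ tends to
$\sign(T)$ by the spectral theorem and bounded convergence.
\end{proof}

\begin{proof}[Proof of Theorems \ref{algebraic} and \ref{main}]
Form the matrix $M$ over $\Z\Gamma$ as in \eqref{M}. Each $M_k$ is a symmetric
integer matrix. Its norm is at most the sum of the absolute values of all
coefficients occurring in $M$, since group elements act by permutations. The trace
of $\gamma\in\Gamma$ on $\C[\Gamma/\Gamma_k]$ is $[\Gamma:\Gamma_k]$ if
$\gamma\in\Gamma_k$ and is $0$ otherwise. For fixed $j$ and large $k$, none of the
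finitely many $\gamma\neq1$ occurring in $M^j$ lies in $\Gamma_k$, and then
\[
 \tr(M_k^j)=[\Gamma:\Gamma_k]\cdot\tr_{\NG}\bigl((M^{(2)})^j\bigr).
\]
Lemmas \ref{border} and \ref{limit} give
\[
 \frac{\sign(A_k)}{[\Gamma:\Gamma_k]}=\frac{\sign(M_k)}{[\Gamma:\Gamma_k]}
 \longrightarrow\sign(M^{(2)})=\sign(A^{(2)}).\qedhere
\]
\end{proof}

\begin{remark}
L\"uck and Schick also show that the normalized numbers $b_+$ and $b_-$ converge
separately \cite[Theorem 1.1]{LS}. To recover this, write Lemma \ref{border} as
\[
 b_\pm(A)=\tfrac12\bigl(\sign(M^2)\pm\sign(M)\bigr)-\sign(D^2),
\]
and apply Lemma \ref{limit} to $M^2$ and $D^2$ just as we did to $M$.
\end{remark}

\begin{remark}
The proof gives an explicit rate. Let $K\ge1$ bound the norms of $M^{(2)}$ and all
$M_k$. In the limit, \eqref{error} shows that $\tr_{\NG}P_N(M^{(2)}/K)$ is within
$4r\ln K/h_N$ of $\sign(M^{(2)})$. Hence the $k$-th term in Theorem \ref{main} is
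within $8r\ln K/h_N$ of its limit as soon as no nontrivial element of $\Gamma_k$
occurs in $M,M^2,\dots,M^{2N-1}$. Here $r$ is the number of $2n$-cells of $X$
outside $Y$.
\end{remark}

\section{Amenable convergence via the same matrix}\label{sec:am}

We turn to Theorem \ref{amenable}. From now on $X_k$, $Y_k$ and $\rho$ are as in
Definition \ref{regular}, and $v_k=\vol(X_k)/\vol(X)$. For a manifold $L$ we write
$\interior L=L\setminus\partial L$. We begin by turning regularity into a counting
statement.

\begin{lemma}\label{count}
Let $B\subset\interior\ol X$ be nonempty, compact and connected. Let $N_k^-$ be the
number of $\gamma\in\Gamma$ with $\gamma B\subset\interior X_k$, and $N_k^+$ the
number with $\gamma B\cap X_k\neq\emptyset$. Then $N_k^\pm=v_k+o(v_k)$.
\end{lemma}

\begin{proof}
Enlarging $B$ enlarges the interval $[N_k^-,N_k^+]$, so we may assume that $B$ has
positive volume. Fix $0<t<\rho$ smaller than the distance from $B$ to
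$\partial\ol X$. If $\gamma$ is counted by $N_k^+$ but not by $N_k^-$, then
$\gamma B$ contains a point of $\partial X_k$. The $t$-ball in $\partial X_k$ about
this point lies in $Y_k$ and in the $t$-neighborhood of $\gamma B$. Its area has a
uniform positive lower bound, because the $\partial X_k$ have uniformly bounded
curvature and injectivity radius at least $\rho$. The translates of the
$t$-neighborhood of $B$ overlap with bounded multiplicity. Hence
\[
 N_k^+-N_k^-=O(\area(Y_k))=o(v_k).
\]

The function $\nu_k(x)=|p^{-1}(x)\cap X_k|$ on $X$ has mean $v_k$. By the divergence
theorem on $X_k$, its total variation in $\interior X$ is at most $\area(Y_k)$. The
Poincar\'e inequality on the compact connected manifold $X$ bounds the
$L^1$-distance of a function from its mean by a constant times its total variation.
So $\int_X|\nu_k-v_k|=o(v_k)$. The lemma follows, since $N_k^-\le\nu_k\le N_k^+$ on
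the set $p(B)$ of positive volume.
\end{proof}

For an oriented $4n$-manifold $U$ without boundary, let $b_\pm(U)$ be the supremum
of the dimensions of the subspaces of $H^{2n}_c(U;\R)$ on which the cup product form
is positive, respectively negative, definite. Extension by zero preserves this form
and is therefore injective on definite subspaces. Consequently
\begin{equation}\label{monotone}
 b_\pm(U')\le b_\pm(U)\qquad\text{for open }U'\subset U.
\end{equation}

Remove from $X$ an open geodesic collar of width less than $\rho$, and call the
result $W$. (If $X$ is closed, $W=X$.) Then $\ol W\subset\interior\ol X$, and $\ol W$
is equivariantly diffeomorphic to $\ol X$ as an oriented manifold. The open set
$U_k=\interior X_k\cap\interior\ol W$ contains the complement of the closed
$\rho$-collar in $X_k$, which is a copy of $\interior X_k$. So \eqref{monotone} gives
$b_\pm(U_k)=b_\pm(\interior X_k)$, whence
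\begin{equation}\label{signU}
 \sign(X_k,\partial X_k)=b_+(U_k)-b_-(U_k).
\end{equation}

Triangulate $W$ and order its vertices. Define $F$, $D$ and $M$ for
$(W,\partial W)$ by \eqref{FD} and \eqref{M}, using the Alexander--Whitney formula
for $g$ and taking $q=1$. Then $F^{(2)}$ and $D^{(2)}$ are integer matrices indexed
by the set $\Sigma$ of $2n$-simplices of $\ol W$ not contained in $\partial\ol W$.
An entry is zero unless its two indices are faces of a common simplex.

Let $S_k\subset\Sigma$ be the finite set of simplices whose interior meets $U_k$,
and let $S_k'\subset S_k$ consist of those whose open star lies in $U_k$. In this
section $F_k$ and $D_k$ denote the principal submatrices of $F^{(2)}$ and $D^{(2)}$
on $S_k$, and $M_k$ is the bordered matrix formed from them.

\begin{lemma}\label{compare}
We have $|\sign(X_k,\partial X_k)-\sign(M_k)|\le|S_k\setminus S_k'|$.
\end{lemma}

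\begin{proof}
For $x$ supported on $S_k$ we have $\langle D_kx,x\rangle=\|dx\|^2$. So $\ker D_k$ is
the space of cocycles supported on $S_k$, and the compression $A_k$ of $F_k$ to it
represents twice the cup product form.

If an open set $O\subset\interior\ol W$ is a finite union of open simplices, then
the cochains supported on these simplices compute $H_c^*(O)$ and its cup product.
Thus $b_\pm(O)$ can be read off from the form on the $2n$-cocycles supported in $O$.
Apply this to the union $O$ of all open simplices meeting $U_k$, and to the union
$O'$ of the open stars of the simplices in $S_k'$. Both sets are open, their
$2n$-simplices are $S_k$ and $S_k'$, and $O'\subset U_k\subset O$. The cocycles
supported on $S_k'$ have codimension at most $|S_k\setminus S_k'|$ in $\ker D_k$. By
\eqref{monotone},
\[
 b_\pm(A_k)-|S_k\setminus S_k'|\le b_\pm(O')\le b_\pm(U_k)\le b_\pm(O)=b_\pm(A_k).
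\]
Now use \eqref{signU} and Lemma \ref{border}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{amenable}]
Let $\sigma$ represent one of the finitely many $\Gamma$-orbits in $\Sigma$, and let
$B$ be a finite connected subcomplex of $\ol W$ containing $\sigma$. If
$\gamma\sigma\in S_k$, then $\gamma B$ meets $X_k$. If
$\gamma B\subset\interior X_k$, then
\begin{equation}\label{deep}
 \gamma B\cap\interior\ol W\subset U_k,
\end{equation}
and all simplices of $\Sigma$ in $\gamma B$ belong to $S_k$. By Lemma \ref{count},
$S_k$ therefore contains $v_k+o(v_k)$ translates $\gamma\sigma$, and \eqref{deep}
holds for all but $o(v_k)$ of them.

Taking for $B$ the closed star of $\sigma$ shows that $|S_k\setminus S_k'|=o(v_k)$.
Next fix $j\ge0$. Choose $B$ to contain every simplex of $\Sigma$ which can be
reached from $\sigma$ in at most $j$ steps between faces of a common simplex.
Whenever \eqref{deep} holds, the two diagonal entries of $M_k^j$ at $\gamma\sigma$
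equal those of $(M^{(2)})^j$ at $\sigma$. The remaining diagonal entries are bounded
independently of $k$, since $\|M_k\|\le\|M^{(2)}\|$. Summing over the orbits gives
\[
 \frac{\tr(M_k^j)}{v_k}\longrightarrow\tr_{\NG}\bigl((M^{(2)})^j\bigr).
\]
From Lemmas \ref{compare}, \ref{limit} and \ref{border} we obtain
\[
 \frac{\sign(X_k,\partial X_k)}{v_k}=\frac{\sign(M_k)}{v_k}+o(1)
 \longrightarrow\sign(M^{(2)})=\sign^{(2)}(\ol X,\partial\ol X).\qedhere
\]
\end{proof}

\end{document}
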